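\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\HM}{H^3_{\mathcal{M}}}

\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
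\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the class number formula for Picard modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67 (primary); 11G18, 14G35, 19E15 (secondary)}

\begin{abstract}
Pollack and Shah expressed the derivative at $s=0$ of the degree six standard $L$-function of a generic cusp form on $\mathrm{GU}(2,1)$ through the regulator of a higher Chow class on a compactified Picard modular surface. We give a short proof of their theorem. It rests on the observation that the test data which make one local Rankin--Selberg integral constant also force the corresponding cycle to extend across the boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be an imaginary quadratic field, and let $X$ be a smoothly compactified Picard modular surface over $E$. The $L$-function of a stable cuspidal piece of $H^2(X)$ is forced by its $\Gamma$-factors to vanish at the integer just to the left of its center. Beilinson's conjecture \cite{Be} accounts for the derivative there by the regulator of a class in motivic cohomology, in the way that Dirichlet's formula uses a unit. The purpose of this paper is to give a simpler proof of the following formula of this kind, which is due to Pollack and Shah.

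\begin{mthm}[{\cite[Main Theorem 1.1]{PS}}]\label{main}
Let $\pi$ be a generic cuspidal automorphic representation of $\GU(2,1)$ that occurs in $H^2(X)$. Suppose that its central character is trivial at infinity and that its base change to $\mathrm{Res}^E_\Q(\GL_3\times\mathbf{G}_m)$ is cuspidal. Write $\epsilon$ for the restriction of the central character to $\A^\times$. Let $\nu$ be an even Dirichlet character with $\nu^2\epsilon\neq1$, and let $E_\nu/E$ be the cyclic extension cut out by $\nu$.

Then there is an algebraic $(1,1)$-form $\omega$ attached to $\pi$ and, at every sufficiently deep level, a class $\xi\in\HM(X_{/E_\nu},\Qbar(2))$ such that
\[0\neq\langle\xi,\omega\rangle\in\Qbar^\times\cdot\pi^{-2}\,\Omega(\pi)\,L'(\pi\times\nu,0).\]
Here $\Omega(\pi)$ is the Whittaker period of Section \ref{sec:period}. Moreover, $\xi$ is the product of a class defined over $E$ with the locally constant function $\nu\circ\mu$, where $\mu$ is the similitude character.
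\end{mthm}

Remarks \ref{rem:field} and \ref{rem:period} compare the field of definition and the constant with those written in \cite{PS}.

\subsection{Motivation}

On the open surface a suitable class is easy to write down: one pushes forward a Siegel unit from a modular curve. The difficulty is to extend it to $X$ without destroying its regulator. In \cite[\S\S2, 4]{PS} this is done by constructing a Hecke action on pairs of curves and units, proving that it is adjoint to the action on forms, decomposing the functions on the cusps into induced representations, finding an operator that kills them but not $\pi$, and tracking cusps through changes of coordinates on the boundary. We replace these steps by Proposition \ref{prop:extend}, which needs only the density of $\Q$ in the finite adeles.

The analytic part also becomes shorter. We do not need the local results of Koseki--Oda, Baruch, Miyauchi and Matringe that \cite{PS} draws on.

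\subsection{Relation to previous work}

The closest work is \cite{PS}. We use none of its results, but we keep its framework, which goes back to Beilinson \cite{Be}: Kronecker's limit formula turns the regulator into a value of the integral of Gelbart and Piatetski-Shapiro \cite{GPS}. Two further ideas are taken from \cite{PS}. One is to obtain nonvanishing from the functional equation and the theorem of Jacquet and Shalika \cite{JS1}. The other is to use non-distinction to find a Schwartz function that vanishes at the origin. That modular curves meet the boundary in torsion points is shown in \cite{PS}, following Cogdell \cite{Co}; see also Ma \cite{Ma}.

Unipotent twists are a classical way of making a local zeta integral constant, and they serve that purpose in \cite[\S7.2]{PS}. Unipotent translates of modular curves appear in the Euler systems of \cite{LLZ,LSZ}. We have not found them used to remove the obstruction at the boundary. Our treatment of local $L$-factors is standard Rankin--Selberg technique in the style of \cite{JPSS}; compare \cite{Ba} and \cite[\S6]{LSZ}. The Bessel function in Lemma \ref{lem:arch} was first computed by Koseki and Oda \cite{KO}.

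Shi \cite{Shi} has proved an analogue of the theorem for nontrivial coefficients, using degeneration of Hodge structures and interior motives. He remarks that \cite{PS} has a gap which the tempered currents of \cite{BCLR} might repair. The point at which such a tool would enter our argument is that cuspidal forms need not be smooth along the boundary. Lemma \ref{lem:pairing} deals with this directly.

\subsection{Algebraic differential forms}\label{sec:forms}

Write $E=\Q(\delta)\subset\C$ with $\delta=i\sqrt D$, where $-D$ is the discriminant. Let $G$ be the similitude group of the Hermitian form $\delta^{-1}(\bar x_1x_3-\bar x_3x_1)+\bar x_2x_2$. The group
\[H=\{(h_1,a)\in\GL_2\times\mathrm{Res}^E_\Q\mathbf{G}_m:\det h_1=a\bar a\}\]
embeds in $G$, with $h_1$ acting on $(x_1,x_3)$ and $a$ on $x_2$. It contains the scalars $\mathbf{G}_m$, and it acts on row vectors of length two through $h_1$. We put
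\[u(b,x)=\begin{pmatrix}1&\delta\bar b&x+\delta b\bar b/2\\&1&b\\&&1\end{pmatrix},\qquad
t(a)=\begin{pmatrix}a\bar a&&\\&a&\\&&1\end{pmatrix},\qquad
u^-(c)=\begin{pmatrix}1&&\\&1&\\c&&1\end{pmatrix}.\]
Over $\Q$ the parameters $a,b$ lie in $E$ and $x,c$ lie in $\Q$. The elements $u(b,x)$ form a maximal unipotent subgroup $U$, whose center $N=U\cap H$ is given by $b=0$. The elements $t(a)$ and $u^-(c)$ lie in $H$, and $t(a)u(b,x)t(a)^{-1}=u(ab,a\bar ax)$.

The negative lines $\C\cdot{}^t(z,w,1)$, with $z=x+iy$, form the domain
\[\fD=\{(z,w):r>0\},\qquad r=2y/\sqrt D-|w|^2.\]
It contains the upper half-plane $\fH=\{w=0\}$. For neat levels $K$ and $K_H$ there are Shimura varieties over $E$ with
\[S_K(\C)=G(\Q)\backslash\fD\times G(\A_f)/K,\qquad Y_{K_H}(\C)=H(\Q)\backslash\fH\times H(\A_f)/K_H.\]
As in \cite[\S8]{LSZ}, we use the canonical models for the datum $a+bi\mapsto(a^2+b^2)^{-1}\left(\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right),a+bi\right)$. The surface $X=X_K$ is the toroidal compactification of $S_K$.

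Throughout, $\pi$ is generic and cuspidal, occurs in $H^2(X)$, and has central character trivial at infinity. Thus $\pi_\infty$ is the discrete series of Hodge type $(1,1)$. The $G(\Q)$-invariant $(1,1)$-forms on $\fD\times G(\A_f)$ with coefficients in $\pi$ make up a space $\cV$, which is isomorphic to $\pi_f$ under right translation. These forms are closed, primitive and rapidly decreasing \cite{BW}. Coherent cohomology provides a $G(\A_f)$-stable $\Qbar$-structure on $\cV$ \cite{BHR}, whose elements are the \emph{algebraic} forms.

\subsection{Higher Chow classes}

Let $F\subset\C$ be a finite extension of $E$. The group $\HM(X_{/F},\Qbar(2))$ consists, modulo tame symbols, of the finite sums $\xi=\sum_i(C_i,f_i)$ in which $C_i\subset X_{/F}$ is an irreducible curve, $f_i\in F(C_i)^\times\otimes\Qbar$, and $\sum_i\dv f_i=0$. Extending $\log|\cdot|$ linearly, we define the regulator pairing with $\omega\in\cV^K$ by
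\[\langle\xi,\omega\rangle=\sum_i\int_{C_i(\C)\cap S_K(\C)}\log|f_i|\,\omega.\]
This is the definition used in \cite{PS}. By Lemma \ref{lem:pairing}, it is the value of Beilinson's regulator of $\xi$ on the cohomology class of $\omega$, with the usual factor of $2\pi i$ omitted.

\subsection{The global integral}

For a Schwartz function $\phi$ on $\A_f^2$ and $(z,h)\in\fH\times H(\A_f)$, let
\[\cE_\phi(z,h,s)=\pi^{-s}\Gamma(s)|\mu(h)|^s\sum_{0\neq m\in\Q^2}\phi(mh)\frac{y^s}{|m_1z+m_2|^{2s}}.\]
Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi ix}$. The Fourier transform $\hat\phi(m)=\int\phi(m')\psi(m_1'm_2-m_2'm_1)\,dm'$ is an involution commuting with $\SL_2$. By Poisson summation, $\cE_\phi$ is meromorphic in $s$, has at most a simple pole at $s=0$, with residue $-\phi(0)$, and satisfies
\begin{equation}\label{eq:feE}\cE_\phi(z,h,s)=\cE_{\hat\phi}(z,h/\mu(h),1-s).\end{equation}

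We regard an even Dirichlet character $\nu$ as an idele class character, and write $\nu(g)$ for $\nu(\mu(g))$ when $g\in G(\A_f)$. All non-Archimedean Haar measures give volume one to the integral points. For $\omega\in\cV$ define
\[I(\omega,\phi,\nu,s)=\int_{H(\Q)\backslash\fH\times H(\A_f)}\nu(h)\,\cE_\phi(z,h,s)\,\omega\,dh.\]
Put $\nu'=(\nu\epsilon)^{-1}$ and $(h\phi)(m)=\phi(mh)$. The substitution $h\mapsto h/\mu(h)$ and right translation give, respectively,
\begin{align}
I(\omega,\phi,\nu,s)&=I(\omega,\hat\phi,\nu',1-s),\label{eq:fe}\\
I(h\omega,h\phi,\nu,s)&=\nu(h)^{-1}|\mu(h)|^{-s}I(\omega,\phi,\nu,s)\qquad(h\in H(\A_f)).\label{eq:equiv}
\end{align}

\subsection{Local integrals and $L$-factors}

Put $\psi_E(b)=\psi(\Tr(b/\delta))$ and $\chi(u(b,x))=\psi_E(b)$. Let $\cW_p$ be the $\chi$-Whittaker model of $\pi_p$. For $W\in\cW_p$ and a Schwartz function $\phi$ on $\Q_p^2$, set
\[Z_p(W,\phi,\nu,s)=\int_{N(\Q_p)\backslash H(\Q_p)}W(h)\,\phi((0,1)h)\,\nu(h)|\mu(h)|^s\,dh.\]
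As in \cite{PS}, the local factor $L_p(\pi\times\nu,s)$ is the greatest common divisor of these integrals, and $L(\pi\times\nu,s)=\prod_pL_p(\pi\times\nu,s)$. Section \ref{sec:local} shows that $L_p$ exists and that it is the degree six Langlands factor for almost all $p$. We call a Whittaker or Schwartz function \emph{algebraic} if it is $\Qbar$-valued.

\subsection{Main theorems}

We divide the proof into the same three statements as \cite{PS}. The second and third use the following condition.

\begin{hypothesis}\label{hyp}
No nonzero linear form $\ell$ on $\cV$ satisfies $\ell(h\omega)=\nu(h)^{-1}\ell(\omega)$ for all $h\in H(\A_f)$.
\end{hypothesis}

\begin{theorem}[Geometrization]\label{thm:geom}
Let $\omega\in\cV$, and let $\phi$ be algebraic with $\phi(0)=0$. For every neat $K\subset\ker(\nu\circ\mu)$ fixing $\omega$, there is $\xi_0\in\HM(X_{K/E},\Qbar(2))$ with $\langle(\nu\circ\mu)\xi_0,\omega\rangle=I(\omega,\phi,\nu,0)$.
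\end{theorem}

\begin{theorem}[Algebraicity]\label{thm:alg}
Under Hypothesis \ref{hyp}, every $I(\omega,\phi,\nu,s)$ is holomorphic at $s=0$. If $\omega$ and $\phi$ are algebraic, its value there lies in $\Qbar\cdot\pi^{-2}\Omega(\pi)L'(\pi\times\nu,0)$.
\end{theorem}

\begin{theorem}[Nonvanishing]\label{thm:nonzero}
Under Hypothesis \ref{hyp}, if the base change of $\pi$ is cuspidal, there are algebraic $\omega$ and $\phi$ with $\phi(0)=0$ and $I(\omega,\phi,\nu,0)\neq0$.
\end{theorem}

These imply Main Theorem \ref{main} with $\xi=(\nu\circ\mu)\xi_0$. Indeed, if $\nu^2\epsilon\ne1$, then taking $h$ to be a scalar shows that Hypothesis \ref{hyp} holds. The level sets of $\nu\circ\mu$ are unions of components of $X$, and they are defined over $E_\nu$ because they are pulled back from the Shimura variety of $\mathbf{G}_m$.

Hypothesis \ref{hyp} also holds if a single $\pi_p$ has no linear form of the stated kind. So we obtain the additional case treated in \cite[Corollary 1.5]{PS} as well. We do not consider the refinement \cite[Main Theorem 1.6]{PS}, which computes the algebraic factor under restrictions on the ramification.

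\begin{remark}\label{rem:field}
In \cite{PS} the field of definition is described as the one generated by the values of $\nu$. The unit constructed there is a rational unit weighted by $\nu\circ\det$, so the field that the construction yields is $E_\nu$, and we read the statement accordingly. Alternatively, one can move the factor $\nu\circ\mu$ from $\xi$ to $\omega$. This rescales $\omega$ by a root of unity on each component, and the class is then defined over $E$ itself.

Our Shimura datum is the one for which the units of \cite[\S5]{PS} are rational. Omitting its factor $(a^2+b^2)^{-1}$ amounts to applying the automorphism $g\mapsto g/\mu(g)$. That gives the same surfaces over $E$ and replaces the weight $\nu\circ\mu$ by $\nu'\circ\mu$.
\end{remark}

\subsection{Overview of proof}

To make $Z_p$ constant, one takes $\phi$ concentrated near $(0,1)$ and replaces $W$ by a combination $\sum c_ju_jW$ of unipotent translates, chosen so that $a\mapsto W(t(a))$ becomes concentrated near $a=1$. We do this at one auxiliary prime $p$, on the $s=1$ side of \eqref{eq:fe}. The value of $I$ changes only by a nonzero algebraic factor.

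Both choices have a geometric meaning. The choice of $\phi$ confines the divisor of the Siegel unit to cusps that are upper triangular at $p$. At such a cusp, the translates of the modular curve by the $u_j$ all meet the same elliptic curve in the boundary, in torsion points. The choice of $W$ gives $\sum c_j=0$, so these points form a divisor of degree zero. A multiple of it is principal, and the cycle closes up.

\section{Higher Chow classes from unipotent translates}

\subsection{The boundary}

We recall the standard description of $\partial X=X_K\setminus S_K$, a smooth projective curve over $E$ \cite{Co,La}. For $g\in G(\A_f)$, let $\Lambda_g\subset E$ be the lattice of those $b$ such that $u(b,x)\in gKg^{-1}$ for some $x\in\Q$. Then $\C/\Lambda_g$ is a component of $\partial X(\C)$, and $[z,w,g]$ tends to the point $w$ of this component as $y\to\infty$. Every component arises in this way. Near it, $X$ has local coordinates $(q,w)$, where $q=e^{2\pi iz/d}$ for some $d\in\Q_{>0}$.

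Similarly, every cusp of $Y_{K_H}$ is the limit $[\infty,h]$ of points $[z,h]$ as $y\to\infty$.

\subsection{Construction of the classes}

\begin{prop}\label{prop:extend}
Let $\Theta=\sum_jc_ju_j$ be a finite formal sum with $u_j\in U(\Q_p)$, $c_j\in\Qbar$ and $\sum_jc_j=0$. Suppose that $K_H\subset\bigcap_ju_jKu_j^{-1}$. Let $f\in\cO(Y_{K_H})^\times\otimes\Qbar$, and suppose that every cusp in the support of $\dv f$ can be written as $[\infty,h]$ with $h_p$ upper triangular. Then there is $\xi_0\in\HM(X_{K/E},\Qbar(2))$ such that, for all $\omega\in\cV^K$ and all $\nu$ with $\nu\circ\mu$ trivial on $K$,
\[\langle(\nu\circ\mu)\xi_0,\omega\rangle=\int_{Y_{K_H}(\C)}\nu(h)\log|f|\;\Theta\omega.\]
\end{prop}

\begin{proof}
The maps $\iota_j:Y_{K_H}\to S_K$ given by $[z,h]\mapsto[z,0,hu_j]$ are defined over $E$. They extend to finite maps from the completed curve to $X_K$. Taking norms to the image curves gives a sum $\sum_jc_j\iota_{j*}f$ of curves with functions, whose divisor is $\Delta=\sum_jc_j\iota_{j*}\dv f$. This is a divisor on $\partial X$.

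Consider a cusp $P=[\infty,h]$ with $h_p$ upper triangular. Then $hu_jh^{-1}\in U(\A_f)$. Since $U(\Q)$ is dense in $U(\A_f)$, there is $\gamma_j=u(b_j,x_j)\in U(\Q)$ with $\gamma_jhu_j\in hK$. Hence
\[\iota_j[z,h]=[\gamma_j(z,0),h]=[z+x_j+\delta|b_j|^2/2,\ b_j,\ h].\]
So $\iota_j(P)$ is the point $b_j$ of $\C/\Lambda_h$, which is torsion because $b_j\in E$. By Abel's theorem,
\[\sum_jc_j\,\iota_j(P)=\sum_jc_j\big((b_j)-(0)\big)\]
vanishes in $\Pic(\C/\Lambda_h)\otimes\Qbar$. Summing over $P$, we find that $\Delta$ vanishes in $\Pic(\partial X_{/\C})\otimes\Qbar$.

As $\partial X$ is proper over $E$, the map $\Pic(\partial X)\to\Pic(\partial X_{/\C})$ is injective. So $\Delta=\dv f_\partial$, where $f_\partial$ is a $\Qbar$-combination of rational functions on the components of $\partial X$ over $E$. Take $\xi_0=\sum_jc_j\iota_{j*}f-f_\partial$. The formula follows because $f_\partial$ does not contribute to the pairing, $\mu(u_j)=1$, and $\iota_j^*\omega$ is the restriction of $u_j\omega$.
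\end{proof}

\subsection{Beilinson's regulator}

The next lemma shows that our pairing is well defined and cohomological. It is not used elsewhere.

\begin{lemma}\label{lem:pairing}
A form $\omega\in\cV^K$ defines a closed current on $X(\C)$. If $\omega_0$ is a smooth $(1,1)$-form in its cohomology class, then $\langle\xi,\omega\rangle=\sum_i\int_{C_i(\C)}\log|f_i|\,\omega_0$ for every cycle $\xi=\sum_i(C_i,f_i)$.
\end{lemma}

\begin{proof}
By rapid decay, the coefficients of $\omega$ with respect to $dq/q$, $dw$ and their conjugates are $O(|\log|q||^{-3})$. So the integrals defining $\langle\xi,\omega\rangle$ converge, $\omega$ is integrable, and Stokes' theorem on $|q|\geq\varepsilon$ shows that it is closed as a current. The $\partial\bar\partial$-lemma gives a distribution $F$, smooth on $S_K(\C)$, with $\omega-\omega_0=dd^cF$. We normalize $dd^c$ so that $dd^c\log|q|$ is the Dirac mass.

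We claim that $F$ is continuous. In the coordinates $(q,w)$, its Euclidean Laplacian is a function bounded by a multiple of $\sigma(q)=|q|^{-2}|\log|q||^{-3}$. Integrating the Newton kernel of $\C^2$ over a disc in the $w$-variable leaves $O(|\log|q-q'||)$. By rearrangement, for small $q$ and $\varepsilon$,
\begin{equation}\label{eq:pot}
\int_{|q'|<\varepsilon}|\log|q-q'||\,\sigma(q')\,d^2q'\leq\int_{|q'|<\varepsilon}|\log|q'||\,\sigma(q')\,d^2q'=\frac{2\pi}{|\log\varepsilon|}.
\end{equation}
Thus, locally and up to a harmonic function, $F$ is a uniform limit of Newtonian potentials of bounded functions. This proves the claim.

Let $C$ be a component of the normalization of some $C_i(\C)$, and put $\omega|_C=0$ if $C\subset\partial X$. Then $dd^c(F|_C)=\omega|_C-\omega_0|_C$ as currents. For $C\subset\partial X$, this follows by letting $\varepsilon\to0$ on the slices $q=\varepsilon$. Otherwise, let $\zeta$ be a parameter at a point over $\partial X$. There $\omega|_C$ has density $O(\sigma(\zeta))$, so $\omega|_C-\omega_0|_C$ has a continuous local potential by \eqref{eq:pot}. It differs from $F|_C$ by a continuous function that is harmonic for $\zeta\ne0$, hence harmonic.

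Green's formula now gives $\int_C\log|f_i|\,(\omega|_C-\omega_0|_C)=F(\dv(f_i|_C))$. These terms add up to zero because $\sum_i\dv f_i=0$.
\end{proof}

\section{Rankin--Selberg method}

\subsection{Archimedean calculation}

Let $U(\A)$ act on the left of $\fD\times G(\A_f)$. For $\omega\in\cV$, put
\[\omega_\chi=\int_{U(\Q)\backslash U(\A)}\chi(u)^{-1}\,u^*\omega\,du,\]
where the measure has total mass one. Since $\pi$ is generic, $\omega_\chi\neq0$ whenever $\omega\neq0$. Let $K_0$ and $I_0$ be the modified Bessel functions, and put $\kappa=4\sqrt2\,\pi D^{-3/4}$.

\begin{lemma}\label{lem:arch}
The restriction of $\omega_\chi$ to $\fH\times\{g\}$ has the form $W_\omega(g)K_0(\kappa\sqrt y)\,dx\wedge dy$. The map $\omega\mapsto W_\omega$ is an isomorphism from $\cV$ onto the Whittaker model $\bigotimes_p'\cW_p$.
\end{lemma}

\begin{proof}
The group $U(\R)$ is transitive on the level sets of $r$. It preserves $dw$ and $\theta=\partial r=\delta^{-1}dz-\bar w\,dw$. So, with $\rho=2\pi/\sqrt D$, on $\fD\times\{g\}$ we have
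\[\omega_\chi=e^{\rho(w-\bar w)}\big(A\,\theta\wedge\bar\theta+B\,\theta\wedge d\bar w+C\,dw\wedge\bar\theta+F\,dw\wedge d\bar w\big),\]
where $A,B,C,F$ are functions of $r$. The K\"ahler form is a multiple of $r^{-2}\theta\wedge\bar\theta+r^{-1}dw\wedge d\bar w$, so primitivity means $F=-rA$. Since $dr=\theta+\bar\theta$ and $d\theta=-d\bar\theta=dw\wedge d\bar w$, the equation $d\omega_\chi=0$ reads
\[C'=-B'=\rho A,\qquad\rho B=-\rho C=A+F'.\]
Hence $\rho C=-\rho B=rA'$ and $(rA')'=\rho^2A$. Thus $A$ determines $\omega_\chi$, and it is a combination of $K_0(2\rho\sqrt r)$ and $I_0(2\rho\sqrt r)$. The second function cannot occur, because $\omega_\chi$ is bounded in the invariant metric.

On $\fH$ we have $2\rho\sqrt r=\kappa\sqrt y$ and $\theta=\delta^{-1}dz$, which gives the formula. The map $\omega\mapsto W_\omega$ is injective and equivariant, and $W_\omega(ug)=\chi(u)W_\omega(g)$ for $u\in U(\A_f)$. Its image is therefore the Whittaker model.
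\end{proof}

\subsection{The Whittaker period}\label{sec:period}

The $(U(\A_f),\chi)$-coinvariants of $\cV$ form a line, by uniqueness of Whittaker models. The character $\chi$ is $\Qbar$-valued on $U(\A_f)$, and coinvariants commute with extension of scalars. So, as $\omega$ runs over the algebraic forms, the numbers $W_\omega(1)$ fill out a line $\Qbar\cdot\Omega(\pi)\subset\C$. This defines the period $\Omega(\pi)\in\C^\times$ up to $\Qbar^\times$, and we fix a representative.

For algebraic $\omega$, the function $\Omega(\pi)^{-1}W_\omega$ is algebraic, as $W_\omega(g)=W_{g\omega}(1)$. Restricting to $G(\Q_p)$ shows that $\cW_p$ is spanned by its algebraic members, which therefore form a $\Qbar$-structure. It follows that $\omega\mapsto\Omega(\pi)^{-1}W_\omega$ identifies the algebraic forms with the restricted tensor product of these local structures.

\begin{remark}\label{rem:period}
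The period $W(\pi)$ of \cite[\S8.1]{PS} is a Whittaker coefficient at $z=i$, so it is $K_0(\kappa)\Omega(\pi)$ up to $\Qbar^\times$. Since $W_{0,0}(2\kappa)=(2\kappa/\pi)^{1/2}K_0(\kappa)$, our $\Omega(\pi)$ is the quotient $W(\pi)/W_{0,0}(2\kappa)$ that appears in \cite[Corollary 1.5]{PS}. That corollary has $\pi^4$ where the calculation below gives $\pi^{-2}$. The statement of \cite[Main Theorem 1.1]{PS} absorbs this factor into its constant.
\end{remark}

\subsection{Unfolding}

Define
\[L_\infty(s)=\pi^{-s}\Gamma(s)\int_0^\infty y^sK_0(\kappa\sqrt y)\,dy=\tfrac12\pi^{-s}(2/\kappa)^{2s+2}\,\Gamma(s)\Gamma(s+1)^2.\]
This function is finite and nonzero at $s=1$. At $s=0$ it has a simple pole with residue $D^{3/2}/(16\pi^2)$.

Write $E_p=E\otimes\Q_p$. Every $W\in\cW_p$ satisfies
\begin{equation}\label{eq:kir}W(t(a)u(b,x))=\psi_E(ab)\,W(t(a)).\end{equation}
Taking $b$ small shows that $a\mapsto W(t(a))$ has bounded support in $E_p$. The Iwasawa decomposition gives
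\begin{equation}\label{eq:iwa}Z_p(W,\phi,\nu,s)=\int_{\SL_2(\Z_p)}M(kW,s)\,T(k\phi,s)\,dk,\end{equation}
where
\[M(W,s)=\int_{E_p^\times}W(t(a))\,\nu(a\bar a)|a\bar a|^{s-1}d^\times a,\qquad T(\phi,s)=\int_{\Q_p^\times}\phi(0,x)\,(\nu^2\epsilon)(x)|x|^{2s}d^\times x.\]

\begin{prop}[{cf.\ \cite{GPS}}]\label{prop:unfold}
If $W_\omega=\Omega(\pi)\prod_pW_p$ and $\phi=\prod_p\phi_p$, then for $\mathrm{Re}(s)\gg0$,
\[I(\omega,\phi,\nu,s)=\Omega(\pi)L_\infty(s)\prod_pZ_p(W_p,\phi_p,\nu,s).\]
\end{prop}

\begin{proof}
The group $H(\Q)$ is transitive on $\Q^2\setminus\{0\}$, and the stabilizer of $(0,1)$ is $t(E^\times)N(\Q)$. Therefore
\[I(\omega,\phi,\nu,s)=\pi^{-s}\Gamma(s)\int_{t(E^\times)N(\Q)\backslash\fH\times H(\A_f)}y^s\,\phi((0,1)h)\,\nu(h)|\mu(h)|^s\,\omega\,dh.\]
The coefficient of $\omega$ is $N(\A)$-invariant, so we may replace $\omega$ by its average over $N(\Q)\backslash N(\A)$. By cuspidality, the Fourier expansion of this average along $U/N$ is $\sum_{a\in E^\times}t(a)^*\omega_\chi$. Unfolding this sum replaces $\omega$ by $\omega_\chi$ and the domain by $N(\Q)\backslash\fH\times H(\A_f)$. Now insert Lemma \ref{lem:arch} and integrate over $N(\Q)\backslash N(\A)$. The resulting integral converges absolutely for $\mathrm{Re}(s)\gg0$, because $W_\omega$ is bounded and $a\mapsto W_\omega(t(a)k)$ has bounded support for $k\in\SL_2(\widehat\Z)$.
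\end{proof}

\subsection{Unramified calculation}\label{sec:unram}

Call $p$ \emph{good} if $p\nmid2D$ and $\pi_p,\nu_p$ are unramified. Let $W_p^0$ be the spherical vector with $W_p^0(1)=1$, which is algebraic, and let $\phi_p^0$ be the characteristic function of $\Z_p^2$. For a place $v\mid p$ of $E$, let $\varpi_v\in E_v^\times\subset E_p^\times$ be a uniformizer and $q_v$ the size of the residue field. The degree six Langlands factor is
\[L_p^{\mathrm{ur}}(\pi\times\nu,s)=\prod_{v\mid p}\prod_{i=1}^3\big(1-\nu(\varpi_v\bar\varpi_v)\,\alpha_{v,i}\,q_v^{-s}\big)^{-1},\]
with the following parameters.
\begin{itemize}
\item If $p$ is inert, $\alpha_{v,1}$ and $\alpha_{v,2}$ are the values at $t(p)$ of the character inducing $\pi_p$ and of its Weyl conjugate, and $\alpha_{v,3}=\epsilon_p(p)$.
\item If $p$ splits, let $(\beta_1,\beta_2,\beta_3;\lambda)$ be the Satake parameter of $\pi_p$ on $G(\Q_p)=\GL_3(\Q_p)\times\Q_p^\times$. The two triples are $(\lambda\beta_i)_i$ and $(\lambda\beta_i\beta_j)_{i<j}$, and $\epsilon_p(p)=\lambda^2\beta_1\beta_2\beta_3$.
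\end{itemize}

\begin{lemma}[{\cite[\S4]{GPS}}]\label{lem:unram}
For good $p$, we have $Z_p(W_p^0,\phi_p^0,\nu,s)=L_p^{\mathrm{ur}}(\pi\times\nu,s)$.
\end{lemma}

\begin{proof}
After twisting, we may assume $\nu=1$. By \eqref{eq:iwa}, the left side is $(1-\epsilon_p(p)p^{-2s})^{-1}M(W_p^0,s)$. The Casselman--Shalika formula \cite{CS} expresses $M(W_p^0,s)$ through Schur polynomials. For inert $p$ it is
\[\sum_{k\ge0}s_{(k,0)}(\alpha_{v,1},\alpha_{v,2})\,p^{-2ks}=\frac1{(1-\alpha_{v,1}p^{-2s})(1-\alpha_{v,2}p^{-2s})}.\]
For split $p$, with $x=\lambda p^{-s}$, Pieri's rule shows that it is
\[\sum_{j,k\ge0}s_{(j+k,j,0)}(\beta)\,x^{j+k}=\frac{1-\beta_1\beta_2\beta_3x^2}{\prod_i(1-\beta_ix)\prod_{i<j}(1-\beta_i\beta_jx)}.\qedhere\]
\end{proof}

\section{Kronecker limit formula}

We use two classical facts about the Siegel function $g_m$ attached to $m\in\Q^2\setminus\Z^2$, that is, to the torsion point $m_1z+m_2$ of $\C/(\Z z+\Z)$; see \cite[Chapters 19, 20]{Lang} and \cite[\S\S1, 3]{Ka}.
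\begin{enumerate}
\item The value at $s=0$ of $\pi^{-s}\Gamma(s)\sum_{m'\in m+\Z^2}y^s|m_1'z+m_2'|^{-2s}$ is $-2\log|g_m(z)|$.
\item Up to roots of unity, $g_m$ comes from an element of $\cO^\times\otimes\Q$ on the moduli space over $\Q$ of elliptic curves with sufficiently fine level structure. This element is attached to the universal torsion point indexed by $m$.
\end{enumerate}
For our Shimura datum, that moduli space is the canonical model for $\GL_2$. At $[z,k]$ with $k\in\GL_2(\widehat\Z)$, the torsion point indexed by $m$ has coordinates $mk^{-1}$.

\begin{prop}\label{prop:klf}
Let $\phi$ be algebraic with $\phi(0)=0$, and let $K_H$ be a neat level fixing $\phi$. There is $f\in\cO(Y_{K_H})^\times\otimes\Qbar$ with $\log|f|=\cE_\phi(\cdot,\cdot,0)$. If $[\infty,h]$ is in the support of $\dv f$, then $\hat\phi((0,x)h)\neq0$ for some $x\in\A_f^\times$.
\end{prop}

\begin{proof}
Rescaling the argument of $\phi$ by $\Q^\times$ does not change $\cE_\phi(\cdot,\cdot,0)$. After such a rescaling, $\phi$ is a $\Qbar$-combination of characteristic functions of cosets $m+\widehat\Z^2$ with $m\in\Q^2\setminus\Z^2$. Facts (1) and (2) then give a unit on a modular curve with the required logarithm. Pull it back to a finite cover of $Y_{K_H}$ of smaller level, take the norm to $Y_{K_H}$, and divide by the degree. This gives $f$.

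By \eqref{eq:feE}, $\log|f|$ is the value at $s=1$ of $\cE_{\hat\phi}(z,h/\mu(h),s)$. The constant term of this series is $a(s)y^s+b(s)y^{1-s}$, where $a(s)y^s$ is the sum of the terms with $m_1=0$. If $\hat\phi((0,x)h)=0$ for all $x\in\A_f^\times$, then $a(s)=0$. The constant term of $\log|f|$ is then independent of $y$, so $f$ has order zero at $[\infty,h]$.
\end{proof}

\section{Local theory}\label{sec:local}

\subsection{Test data}

Let $\phi_{p,n}$ be the characteristic function of $(0,1)+p^n\Z_p^2$.

\begin{lemma}\label{lem:test}
Let $W\in\cW_p$ be algebraic with $W(1)=1$. There is a finite sum $\Theta=\sum_jc_ju_j$, with $u_j\in U(\Q_p)$, $c_j\in\Qbar$ and $\sum_jc_j=0$, such that $Z_p(\Theta W,\phi_{p,n},\nu,s)$ is a nonzero rational constant for each large $n$.
\end{lemma}

\begin{proof}
Choose a compact open subgroup $A\subset E_p^\times$ on which $W(t(a))\nu(a\bar a)=1$. Choose a compact open additive subgroup $B\subset E_p$ containing the support of $a\mapsto W(t(a))$. On $B$, the characteristic function of $A$ has a finite Fourier expansion
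\[\mathbf{1}_A(a)=\sum_jc_j\psi_E(ab_j),\qquad c_j\in\Qbar,\ b_j\in E_p.\]
Evaluating at $a=0$ gives $\sum_jc_j=0$. Put $u_j=u(b_j,0)$. By \eqref{eq:kir}, we have $(\Theta W)(t(a))=\mathbf{1}_A(a)W(t(a))$, so $M(\Theta W,s)=\vol(A)$.

Modulo $N(\Q_p)$, the support of $h\mapsto\phi_{p,n}((0,1)h)$ consists of the elements $t(a)\,x\,u^-(c)$ with $a\in E_p^\times$, $x\in1+p^n\Z_p$ and $c\in p^n\Z_p$. The measure there is a positive rational multiple of $|a\bar a|^{-1}d^\times a\,d^\times x\,dc$. For large $n$, the factor $x\,u^-(c)$ fixes $\Theta W$ and is killed by $\nu$. Then $Z_p(\Theta W,\phi_{p,n},\nu,s)$ is a positive rational multiple of $M(\Theta W,s)$.
\end{proof}

\subsection{Algebraicity}

\begin{lemma}\label{lem:gcd}
The integrals $Z_p(W,\phi,\nu,s)$ with algebraic $W$ and $\phi$ generate a fractional ideal of $\Qbar[p^{\pm s}]$ that contains $1$.
\end{lemma}

The ideal thus has a unique generator $P(p^{-s})^{-1}$ with $P$ a polynomial over $\Qbar$ and $P(0)=1$. Since algebraic data span all data, this generator is the greatest common divisor $L_p(\pi\times\nu,s)$.

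\begin{proof}
For $v\mid p$, the group $U_v=\{u(b,x):b\in E_v,\ x\in\Q_p\}$ is the unipotent radical of a parabolic subgroup, and $t(\varpi_v)$ is central in its Levi factor. The Jacquet module $(\cW_p)_{U_v}$ has finite length \cite{BZ} and is defined over $\Qbar$. So it is killed by $Q_v(t(\varpi_v))$ for some nonzero polynomial $Q_v$ over $\Qbar$.

Put $W'=\prod_{v\mid p}Q_v(t(\varpi_v))W$. For each $v$, this is a sum of vectors $uW''-W''$ with $u\in U_v$. By \eqref{eq:kir}, $W'(t(a))$ vanishes when $|a|_v$ is small for some $v$. So $a\mapsto W'(t(a))$ has compact support in $E_p^\times$, and
\begin{equation}\label{eq:den}
\prod_{v\mid p}Q_v\big(\nu(\varpi_v\bar\varpi_v)^{-1}q_v^{s-1}\big)\cdot M(W,s)=M(W',s)\in\Qbar[p^{\pm s}].
\end{equation}
The Tate integral $T(\phi,s)$ lies in $(1-(\nu^2\epsilon)_p(p)p^{-2s})^{-1}\Qbar[p^{\pm s}]$. As \eqref{eq:iwa} is a finite sum, the $Z_p$ are rational over $\Qbar$ with a common denominator. The ideal contains $1$ by Lemma \ref{lem:test}.
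\end{proof}

\subsection{The unramified greatest common divisor}

\begin{lemma}\label{lem:good}
For good $p$, we have $L_p(\pi\times\nu,s)=L_p^{\mathrm{ur}}(\pi\times\nu,s)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:unram}, it suffices to show that each quotient $Z_p/L_p^{\mathrm{ur}}$ is entire. The $U_v$-Jacquet module of the principal series containing $\pi_p$ has its Bruhat filtration \cite{BZ}, with three steps if $p$ splits and two if $p$ is inert. On the $i$th step, $t(\varpi_v)$ acts by $q_v^{-1}\alpha_{v,i}$. So we may take $Q_v(x)=\prod_i(x-q_v^{-1}\alpha_{v,i})$ in \eqref{eq:den}. Any pole of $Z_p/L_p^{\mathrm{ur}}$ must then come from the Tate integral, and so lies on $\mathrm{Re}(s)=0$. The same holds for $\nu'$.

By Lemma \ref{lem:test}, there are factorizable global data, equal to $(W_p^0,\phi_p^0)$ at $p$, whose integral is not identically zero. Replace their component at $p$ by an arbitrary $(W,\phi)$, and divide the two instances of \eqref{eq:fe}. This gives
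\[\frac{Z_p(W,\phi,\nu,s)}{L_p^{\mathrm{ur}}(\pi\times\nu,s)}=\frac{Z_p(W,\hat\phi,\nu',1-s)}{L_p^{\mathrm{ur}}(\pi\times\nu',1-s)}.\]
A pole would have to lie on both $\mathrm{Re}(s)=0$ and $\mathrm{Re}(s)=1$, so there is none.
\end{proof}

\section{Regulator computation}

\subsection{Geometrization}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Choose a good split prime $p$ such that $G(\Z_p)\subset K$ and $\phi=\phi^p\otimes\phi_p^0$. Apply Lemma \ref{lem:test} to $W_p^0$ and the character $\nu'$, obtaining $\Theta=\sum_jc_ju_j$. Take $n$ so large that $Z_p(\Theta W_p^0,\phi_{p,n},\nu',s)$ is a constant $c_0\in\Q^\times$ and that $u^-(p^n\Z_p)\subset u_jKu_j^{-1}$ for all $j$. Put $\phi'=\phi^p\otimes\hat\phi_{p,n}$. This function is algebraic and vanishes at $0$, and its Fourier transform is $\hat\phi^p\otimes\phi_{p,n}$.

The data $(\Theta\omega,\hat\phi')$ and $(\omega,\hat\phi)$ differ only at $p$. So \eqref{eq:fe}, Proposition \ref{prop:unfold} and Lemma \ref{lem:unram} give
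\begin{equation}\label{eq:compare}
I(\Theta\omega,\phi',\nu,0)=c\cdot I(\omega,\phi,\nu,0),\qquad c=c_0\,L_p^{\mathrm{ur}}(\pi\times\nu',1)^{-1}.
\end{equation}
The number $c$ is algebraic by Lemma \ref{lem:gcd}. Since $\pi_p$ is unitary and generic, we have $|\lambda|=|\beta_1\beta_2\beta_3|=1$ and $p^{-1/2}<|\beta_i|<p^{1/2}$ by \cite[Corollary 2.5]{JS2}. Hence $c\neq0$.

Let $K_H$ be the stabilizer of $\phi'$ in $H(\A_f)\cap\bigcap_ju_jKu_j^{-1}$. It contains $u^-(p^n\Z_p)$, which fixes $\phi_{p,n}$ and hence $\hat\phi_{p,n}$. Let $f$ be the unit that Proposition \ref{prop:klf} attaches to $\phi'$. If $[\infty,h]$ is in the support of $\dv f$, then $(0,1)h_p$ is proportional to $(x,1)$ for some $x\in p^n\Z_p$. Replacing $h$ by $hu^-(-x)$ leaves the cusp unchanged and makes $h_p$ upper triangular. So Proposition \ref{prop:extend} applies, and it gives a class $\xi_0$ over $E$ with
\[\langle(\nu\circ\mu)\xi_0,\omega\rangle=\int_{Y_{K_H}(\C)}\nu(h)\,\cE_{\phi'}(z,h,0)\,\Theta\omega=\vol(K_H)^{-1}I(\Theta\omega,\phi',\nu,0).\]
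By \eqref{eq:compare}, the class $c^{-1}\vol(K_H)\,\xi_0$ has the required property.
\end{proof}

\subsection{Algebraicity}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The residue of $I(\omega,\phi,\nu,s)$ at $s=0$ is $-\phi(0)\int\nu(h)\,\omega\,dh$. As a function of $\omega$, this integral is a linear form of the kind excluded by Hypothesis \ref{hyp}. So it vanishes, and $I$ is holomorphic at $0$.

By linearity, we may assume that $\omega$ and $\phi$ factor into algebraic local data. By Proposition \ref{prop:unfold} and Lemmas \ref{lem:unram}, \ref{lem:gcd} and \ref{lem:good},
\[I(\omega,\phi,\nu,s)=\Omega(\pi)\,L_\infty(s)L(\pi\times\nu,s)\,R(s),\]
where $R=\prod_pZ_p/L_p$ is a finite product of elements of the rings $\Qbar[p^{\pm s}]$. In particular $R(0)\in\Qbar$. Since each $L_p$ is a greatest common divisor, some choice of data has $R(0)\neq0$. Hence $L_\infty(s)L(\pi\times\nu,s)$ is holomorphic at $0$. The pole of $L_\infty$ then forces $L(\pi\times\nu,0)=0$, and for all of our data
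\[I(\omega,\phi,\nu,0)=R(0)\,\frac{D^{3/2}}{16\pi^2}\,\Omega(\pi)\,L'(\pi\times\nu,0).\qedhere\]
\end{proof}

\subsection{Nonvanishing}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
Twist the $\GL_3$-component of the base change by its $\mathbf{G}_m$-component. This gives a cuspidal representation $\tau$ of $\GL_3(\A_E)$ whose Satake parameters are the $\alpha_{v,i}$ outside a finite set $\Sigma$ of primes. We include in $\Sigma$ all primes that are not good. Since $|\alpha_{v,1}\alpha_{v,2}\alpha_{v,3}|=1$, the representation $\tau$ is unitary.

Use Lemma \ref{lem:test}, with the character $\nu'$, at each $p\in\Sigma$, and take unramified data elsewhere. We obtain $\omega_1$ and $\phi_1$ such that $I(\omega_1,\phi_1,\nu',s)$ is a nonzero constant times $L_\infty(s)L^\Sigma(\tau\otimes(\nu'\circ\Nm),s)$. By Jacquet and Shalika \cite{JS1,JS2}, every partial standard $L$-function of a unitary cuspidal representation of $\GL_3$ is nonzero at $s=1$. So $I(\omega_1,\hat\phi_1,\nu,0)\neq0$ by \eqref{eq:fe}.

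Suppose that $I(\omega,\phi,\nu,0)=0$ whenever $\phi(0)=0$. Then $I(\omega,\phi,\nu,0)=\phi(0)\ell(\omega)$ for a linear form $\ell$, which we have just seen is nonzero. By \eqref{eq:equiv}, $\ell(h\omega)=\nu(h)^{-1}\ell(\omega)$, contrary to Hypothesis \ref{hyp}. Thus $I(\omega,\phi,\nu,0)\neq0$ for some $\omega$ and some $\phi$ with $\phi(0)=0$. Both range over spaces spanned by their algebraic elements, so both may be taken algebraic.
\end{proof}

\end{document}
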